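\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the R\'enyi divergence rate bounds\\ for renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the bounds of Atar, Budhiraja, Dupuis and Wu on the R\'enyi divergence rate of a renewal process with respect to a Poisson process. Summing a geometric series identifies the rate as the root of a scalar equation, and the four bounds then follow from the inequalities of H\"older and Jensen. No large deviations theory is used. The two variational bounds turn out to be identities, and their additional hypotheses are not needed. When the law of the marks is perturbed along with that of the inter-jump times, the original statement is false. We give a counterexample, and the same proof gives the correct statement.
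\end{abstract}

\section{Introduction}\label{sec1}

Estimates at the large deviations (LD) scale can be transferred from a tractable model to an intractable one at a cost measured by R\'enyi divergence \cite{ACD}. In \cite{ABDW} this method is applied to queues, with a Markovian queue as the reference. The cost is then the R\'enyi divergence rate (RDR) of the driving point processes with respect to Poisson processes. The queueing applications rest on two results about this rate. Theorem 3.2 of \cite{ABDW} gives four upper bounds for a single marked renewal process, and Theorem 3.1 there treats families defined by constraints on the intensity.

The renewal theorem carries the main technical work of \cite{ABDW}, and it is the subject of this paper. Its original proof passes to a stopping time and splits an expectation according to the number of jumps. It then uses Stirling's formula, Cram\'er's theorem in the plane, Varadhan's lemma, a discretization of the jump rate and, for the last bound, a compactness argument. All of these steps can be omitted. The $\al$th moment of the likelihood ratio is a sum of convolutions, which after discounting is dominated by a geometric series. The RDR is determined by the discount rate at which the ratio of this series equals $1$, and each of the four bounds is a statement about that number. The complete argument takes about a page.

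One qualification is necessary. The bounds in \cite{ABDW} account for the marks by an additive constant $c(\al)$, and in that form they are false (Example \ref{ex:counter}). We prove them as stated when $c(\al)=0$, which is the only case applied in \cite{ABDW}. For general marks we obtain the exact rate and corrected forms of all four bounds.

The ideas involved are classical. Tilting a renewal kernel to make its mass equal to $1$ is a textbook device \cite[Chapter XI]{Feller}. It gives the free energy of the homogeneous pinning model \cite{Giacomin}, and root equations of the same kind appear in the LD theory of regenerative processes \cite{GW}. The closest general results known to us are in \cite{Z1,Z2}. In \cite[Proposition 3.1]{Z2} the exponential growth rate of a regenerative functional, including its incomplete last cycle, is bounded in terms of such a root. In \cite[Proposition 2.1]{Z2} the root is shown to be dual to a rate function built from the Cram\'er transform. Our upper estimate and our variational identities are elementary instances of these two principles, and we prove them directly. Hellinger integrals of counting and renewal processes have also been studied in hypothesis testing \cite{Linkov,PK}. What is contributed here is the short derivation of the theorem of \cite{ABDW}, its sharpness and its correction. We know of no earlier proof of that theorem other than the original.

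Notation is fixed in \S\ref{sec2}. The renewal theorem is stated in \S\ref{sec31} and illustrated in \S\ref{sec32}. For completeness, \S\ref{sec33} treats the independent result on families. Proofs are collected in the appendix.

\section{R\'enyi divergence rate}\label{sec2}

Throughout, $\al>1$ is fixed. For probability measures $Q\ll P$ let
\[
R_\al(Q\|P)=\frac{1}{\al(\al-1)}\log E_P\Big[\Big(\frac{dQ}{dP}\Big)^\al\Big].
\]
We work on the canonical space of a point process $N$ on $\R_+$ with marks in a Polish space $S$. Under the reference measure $P$, the process is Poisson with rate $\la_0$ and mark distribution $\varsigma$. Write $Q_t$ for the law of $N|_{[0,t]}$ under $Q$. The RDR of a model $Q$, and of a family $\calQ$, are
\[
r_\al(Q\|P)=\limsup_{t\to\infty}\frac1tR_\al(Q_t\|P_t),\qquad
r_\al(\calQ\|P)=\limsup_{t\to\infty}\sup_{Q\in\calQ}\frac1tR_\al(Q_t\|P_t).
\]
Their use comes from the bound of \cite{ACD}: for an event $A$ determined by $N|_{[0,t]}$,
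\[
\log Q(A)\le\frac{\al-1}{\al}\log P(A)+(\al-1)R_\al(Q_t\|P_t).
\]

\section{Results on RDR}\label{sec3}

\subsection{RDR for a single renewal process}\label{sec31}

As in \cite{ABDW}, take $\la_0=1$. Under $Q$, let the inter-jump times be IID with a law $\pi$ that has density $g$. Let the marks be IID with law $\psi(z)\varsigma(dz)$, independent of the jump times. Denote the standard exponential law by $\nu$, and set
\[
H(y)=y+\log g(y),\qquad \bar H=\sup_{y\ge0}H(y),\qquad
m=1+c(\al)=\int_S\psi^\al\,d\varsigma .
\]
Thus $e^H=d\pi/d\nu$. For $s\in\R$ and $\la,x\in\R^2$ let
\[
\gamma(s)=\int e^{sH}d\nu,\qquad
\beta(\la)=\log\int e^{\la_1y+\la_2H(y)}\nu(dy),\qquad
\beta^*(x)=\sup_{\la\in\R^2}[\la\cdot x-\beta(\la)].
\]
On $\{g=0\}$, $e^{sH}$ is $0$ for $s>0$. The value in $[0,\infty]$ assigned to it for $s\le0$ will not matter. With $p,q>1$ always denoting conjugate exponents in this subsection, and $\theta>0$, define
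\begin{gather*}
G^{(1)}_\al=\inf_{p,q}\frac{\gamma(q\al)^{p/q}-1}{p},\\
G^{(2)}_\al(\theta)=\theta\sup_{x\in\R^2:\,x_1\le1/\theta}[\al x_2-\beta^*(x)],\qquad
G^{(3)}_\al(\theta)=\theta\sup_{x_2\in\R}[\al x_2-\beta^*(1/\theta,x_2)].
\end{gather*}
Theorem 3.2 of \cite{ABDW} asserts that if $\bar H$ and $c(\al)$ are finite, then
\begin{equation}\label{eq:old}
\al(\al-1)\,r_\al(Q\|P)\le B+c(\al),
\end{equation}
where $B$ is any of the four numbers
\begin{equation}\label{eq:B}
e^{\al\bar H}-1,\qquad [G^{(1)}_\al]^+,\qquad
\Big[\sup_{\theta>0}G^{(2)}_\al(\theta)\Big]^+,\qquad
\Big[\sup_{\theta>0}G^{(3)}_\al(\theta)\Big]^+.
\end{equation}
For the last two it is assumed there that $\beta$ is finite near the origin. For the last it is also assumed that $\gamma(s)<\infty$ for all $s\le0$.

Our proof is based on the function
\[
L(s)=\int e^{-sy+\al H(y)}\nu(dy)=\int_0^\infty g(y)^\al e^{(\al-1-s)y}dy,\qquad s\ge0.
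\]

\begin{theorem}\label{th:main}
Let $\bar H$ and $c(\al)$ be finite. Then the equation $mL(\kappa)=1$ has a unique solution $\kappa\ge0$, and
\begin{equation}\label{eq:exact}
\al(\al-1)\,r_\al(Q\|P)=\kappa .
\end{equation}
Moreover,
\begin{itemize}
\item[(a)] $\kappa\le me^{\al\bar H}-1$;
\item[(b)] $\kappa\le\inf_{p,q}\,[m^p\gamma(q\al)^{p/q}-1]/p$;
\item[(c)] $\kappa=\sup_{\theta>0}[G^{(2)}_\al(\theta)+\theta\log m]$;
\item[(d)] $\kappa=\sup_{\theta>0}[G^{(3)}_\al(\theta)+\theta\log m]$.
\end{itemize}
\end{theorem}

The proof is given in \S\ref{secA1}.

\begin{remark}\label{rem:m1}
If $c(\al)=0$ then $m=1$, and (a)--(d) give \eqref{eq:old} for the four values in \eqref{eq:B}. The last two hold with equality, and without the assumptions on $\beta$ and $\gamma$.
\end{remark}

\begin{remark}
For general marks, the additive form \eqref{eq:old} is valid with a larger constant. For each $B$ in \eqref{eq:B},
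\begin{equation}\label{eq:additive}
\al(\al-1)\,r_\al(Q\|P)\le B+2e^{\al\bar H}c(\al).
\end{equation}
This is derived from the theorem at the end of \S\ref{secA1}.
\end{remark}

\subsection{Examples}\label{sec32}

The first example shows that \eqref{eq:old} does need correction.

\begin{example}\label{ex:counter}
Take $\al=2$, $S=\{1,2\}$, $\varsigma=(\frac15,\frac45)$ and $\psi=(4,\frac14)$. Then $m=\frac{13}4$ and $c(2)=\frac94$. Let $g(y)=\frac12e^{-y}+e^{-2y}$. Since $e^{H(y)}=\frac12+e^{-y}$, the function $H$ is bounded, and every hypothesis of \cite[Theorem 3.2]{ABDW} holds.

All four numbers in \eqref{eq:B} are at most $e^{2\bar H}-1=\frac54$. For the second, use $\gamma(2q)\le e^{2q\bar H}$ and let $p\downarrow1$. For the last two, apply (a), (c) and (d) with $m=1$. Each version of \eqref{eq:old} would therefore give $\kappa\le\frac72$. However,
\[
L(s)=\frac1{4(1+s)}+\frac1{2+s}+\frac1{3+s},\qquad
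mL(\tfrac72)>\frac{13}4\Big(\frac2{11}+\frac2{13}\Big)>1,
\]
so $\kappa>\frac72$.

The failure can also be seen without Theorem \ref{th:main}. Keep these marks and let $g(y)=2e^{-2y}$, so that $Q$ is Poisson. The exponential formula for Poisson processes gives $2r_2(Q\|P)=\int(2\psi-1)^2d\varsigma=10$, whereas the first version of \eqref{eq:old} gives the bound $\frac{21}4$.

The error is in the proof of \cite[Lemma A.1]{ABDW}, where an expectation is factored into a part for the inter-jump times and a part for the marks. Both parts depend on the number of jumps by time $t$, so they are not independent.
\end{example}

\begin{example}
Let $\pi$ be Gamma$(k,\rho)$ with $k\ge1$ and $\rho>1$, and put $A=1+\al(k-1)$. Then $L(s)=\rho^{\al k}\Gamma(A)\Gamma(k)^{-\al}(1+\al(\rho-1)+s)^{-A}$, so
\[
\kappa=\Big(\frac{m\rho^{\al k}\Gamma(A)}{\Gamma(k)^\al}\Big)^{1/A}-1-\al(\rho-1).
\]
For $m=1$ this shows that the upper bound in \cite[Example 3.2]{ABDW} is exact. Similarly, if $g(y)\le Ce^{-\sigma y}$ with $\sigma>1$, then $L(s)\le C^\al/(1+\al(\sigma-1)+s)$. Hence $\kappa\le mC^\al-1-\al(\sigma-1)$, which contains \cite[Example 3.3]{ABDW}.
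\end{example}

\subsection{RDR for families of processes}\label{sec33}

Here $\la_0>0$ is arbitrary. Consider laws $Q$ under which $N$ has compensator $\la_0f(t,z)\,dt\,\varsigma(dz)$, with $f>0$ predictable. Write
\[
\av{\phi}_t=\frac1t\int_0^t\!\!\int_S\phi(s,z)\,\varsigma(dz)\,ds,\qquad
k_\al(x)=\frac{x^\al-\al x+\al-1}{\al(\al-1)}.
\]
Fix $u\ge0$, $\al_0>\al$, constants $0\le a\le1\le b<\infty$ with $a<b$, and a function $v\ge0$ that tends to $0$ at infinity. Put $d=(\al_0(\al_0-1)u+1)^{1/(\al_0-1)}$. Define families $\calQ_i$, by constraints imposed for all $t>0$, and numbers $\rho_i$ as follows:
\[
\begin{array}{lll}
\calQ_1: & \av{k_\al(f)}_t\le u+v(t), & \rho_1=u,\\[3pt]
\calQ_2: & a\le f\le b, & \rho_2=k_\al(a)\vee k_\al(b),\\[3pt]
\calQ_3: & a\le f\le b,\quad \la_0|\av{f}_t-1|\le v(t), &
\rho_3=\frac{b-1}{b-a}k_\al(a)+\frac{1-a}{b-a}k_\al(b),\\[3pt]
\calQ_4: & \av{k_{\al_0}(f)}_t\le u+v(t),\quad \la_0|\av{f}_t-1|\le v(t), &
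\rho_4=\frac{d^{\al-1}-1}{\al(\al-1)}.
\end{array}
\]

\begin{theorem}\label{th:fam}
For $i=1,\dots,4$ one has $r_\al(\calQ_i\|P)\le\la_0\rho_i$. Equality holds for $i=1,2$, and also for the subfamily of delayed renewal processes in $\calQ_2$. It holds for $i=3,4$ provided that, for some $t_0>0$, $v$ is bounded away from zero on compact subsets of $[t_0,\infty)$.
\end{theorem}

The proof is given in \S\ref{secA2}.

\begin{remark}
This is \cite[Theorem 3.1]{ABDW}, except for the proviso on $v$. Some proviso is needed: if $v\equiv0$ and $S$ is a singleton, the constraint on $\av{f}_t$ forces $f=1$ a.e., and the rate is $0$. Our proof of the upper bounds condenses the original one and involves no new idea.
\end{remark}

\section{Concluding remarks}\label{sec4}

The equation $mL(\kappa)=1$ shows how the marks enter the RDR. They multiply the weight of each renewal cycle by $m$, so their cost is $\log m$ per jump. This is the term $\theta\log m$ in (c) and (d), where $\theta$ is the jump rate. The equation also replaces the variational problems of \cite{ABDW} by the search for the root of one monotone function. Since (c) and (d) are identities, robust estimates based on them cannot be improved by a better bound on the RDR.

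\appendix
\section{Appendix}

\subsection{Proofs of results from \S\ref{sec31}}\label{secA1}

\noindent\textbf{Proof of Theorem \ref{th:main}.}
Put $K=e^{\al\bar H}$. Since $e^{\al H}\le K$, the function $L$ is finite, continuous and strictly decreasing, and it tends to $0$. Since $\int e^Hd\nu=\int\psi\,d\varsigma=1$, Jensen's inequality gives $L(0)\ge1$ and $m\ge1$. Hence $\kappa$ exists and is unique.

\medskip
\emph{The identity \eqref{eq:exact}.}
A path with $n$ jumps in $[0,t]$ is described by its marks $z_1,\dots,z_n$ and its inter-jump times $y_1,\dots,y_n$, where $|y|=\sum y_i\le t$. Let $\bar\pi(y)=\pi(y,\infty)$. With respect to $dy\,\varsigma^{\otimes n}(dz)$, the densities of $P_t$ and $Q_t$ on such paths are
\[
e^{-t}\qquad\text{and}\qquad\bar\pi(t-|y|)\prod_{i=1}^ng(y_i)\psi(z_i).
\]
Let $Z(t)=E_P[(dQ_t/dP_t)^\al]$. For $s\ge0$ set
\[
w_s(y)=m\,g(y)^\al e^{(\al-1-s)y},\qquad b_s(y)=\bar\pi(y)^\al e^{(\al-1-s)y}.
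\]
Integrating out the marks and writing $t=y_1+\dots+y_n+(t-|y|)$ gives
\begin{equation}\label{eq:series}
e^{-st}Z(t)=\sum_{n\ge0}\int_{|y|\le t}w_s(y_1)\cdots w_s(y_n)\,b_s(t-|y|)\,dy,
\end{equation}
where the term $n=0$ is $b_s(t)$. Note that $\int_0^\infty w_s=mL(s)$. Also $b_s\le K$, because $g(y)\le e^{\bar H-y}$ implies $\bar\pi(y)\le e^{\bar H-y}$.

If $s>\kappa$, then $mL(s)<1$, and \eqref{eq:series} yields
\[
e^{-st}Z(t)\le K\sum_{n\ge0}(mL(s))^n<\infty\qquad\text{for all }t.
\]
Thus $Z$ is locally bounded and $\limsup_tt^{-1}\log Z(t)\le\kappa$. If $s=\kappa$, integrating \eqref{eq:series} over $t$ gives, by Tonelli's theorem,
\[
\int_0^\infty e^{-\kappa t}Z(t)\,dt=\Big(\int_0^\infty b_\kappa\Big)\sum_{n\ge0}1=\infty .
\]
So the limit superior is not less than $\kappa$, and \eqref{eq:exact} follows.

\medskip
\emph{Parts (a) and (b).}
By the bound $e^{\al H}\le K$ and by H\"older's inequality, respectively,
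\[
1=mL(\kappa)\le\frac{mK}{1+\kappa},\qquad
1=mL(\kappa)\le\frac{m\,\gamma(q\al)^{1/q}}{(1+p\kappa)^{1/p}}.
\]
Solving for $\kappa$ gives the two bounds.

\medskip
\emph{Parts (c) and (d).}
Take $\la=(-\kappa,\al)$ in the definition of $\beta^*$. Since $\beta(-\kappa,\al)=-\log m$,
\begin{equation}\label{eq:dual}
\al x_2-\beta^*(x)+\log m\le\kappa x_1,\qquad x\in\R^2.
\end{equation}
As $\kappa\ge0$, it follows that for every $\theta>0$,
\begin{equation}\label{eq:chain}
G^{(3)}_\al(\theta)+\theta\log m\le G^{(2)}_\al(\theta)+\theta\log m\le\kappa .
\end{equation}
It remains to find one $\theta$ for which equality holds. Consider the probability measure $\mu(dy)=me^{-\kappa y+\al H(y)}\nu(dy)$, which is carried by $\{g>0\}$. Let $\bar x_1=\int y\,\mu(dy)>0$ and $\bar x_2=\int H\,d\mu$. Both are finite, because $e^{\al H}$ and $|H|e^{\al H}$ are bounded on $\{g>0\}$. For every $\la\in\R^2$, Jensen's inequality gives
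\[
\beta(\la)+\log m\ge\log\int e^{(\la_1+\kappa)y+(\la_2-\al)H(y)}\mu(dy)
\ge\la\cdot\bar x+\kappa\bar x_1-\al\bar x_2 .
\]
Hence $\beta^*(\bar x)\le\al\bar x_2-\kappa\bar x_1+\log m$. This says that \eqref{eq:dual} is an equality at $x=\bar x$, so \eqref{eq:chain} holds with equality throughout at $\theta=1/\bar x_1$.
\qed

\bigskip
\noindent\textbf{Proof of \eqref{eq:additive}.}
A random variable $Y\ge0$ with density at most $M$ satisfies $\Pr(Y>y)\ge1-My$, so its mean is at least $1/(2M)$. The density $e^{-(1+s)y+\al H(y)}/L(s)$ is at most $K/L(s)$, and its mean is $-L'(s)/L(s)$. Therefore $(1/L)'\ge1/(2K)$. Let $\kappa_0\in[0,\kappa]$ solve $L(\kappa_0)=1$. Integrating over $[\kappa_0,\kappa]$ gives $\kappa-\kappa_0\le2K(m-1)$, and $\kappa_0\le B$ by Remark \ref{rem:m1}.
\qed

\subsection{Proofs of results from \S\ref{sec33}}\label{secA2}

We use the likelihood formula for point processes \cite{Jacod}, \cite[Chapter VIII]{Bremaud} in the following form. If $f>0$ is predictable and $\av{f}_t$ is bounded by a constant for each $t$, then the law $Q$ with compensator $\la_0f\,dt\,\varsigma(dz)$ satisfies
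\[
\frac{dQ_t}{dP_t}=\Lambda_t[f]:=\exp\Big(\int_{[0,t]\times S}\log f\,dN-\la_0t\av{f-1}_t\Big).
\]
In particular, $E_P\Lambda_t[f]=1$.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:fam}.}
In each family the constraints bound both $\av{f}_t$ and $\av{f^\al}_t$. Since
\[
\Lambda_t[f]^\al=\Lambda_t[f^\al]\exp\big(\al(\al-1)\la_0t\av{k_\al(f)}_t\big)
\]
and $E_P\Lambda_t[f^\al]=1$, the quantity $t^{-1}R_\al(Q_t\|P_t)$ is at most the supremum of $\la_0\av{k_\al(f)}_t$ over sample paths. It equals $\la_0\av{k_\al(f)}_t$ when $f$ is deterministic.

\emph{Upper bounds.} The case $i=1$ is immediate. For $i=2,3$, let $\ell$ be the chord of the convex function $k_\al$ over $[a,b]$. Then $\av{k_\al(f)}_t\le\ell(\av{f}_t)\le\rho_2$, and $\ell(1)=\rho_3$. For $i=4$, the constraints give $\av{f}_t=1+o(1)$ and $\av{f^{\al_0}}_t\le d^{\al_0-1}+o(1)$, uniformly over the family. With $\eta=(\al-1)/(\al_0-1)$, H\"older's inequality yields
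\[
\av{f^\al}_t\le\av{f}_t^{1-\eta}\av{f^{\al_0}}_t^{\eta}\le d^{\al-1}+o(1),
\]
so $\av{k_\al(f)}_t\le\rho_4+o(1)$.

\emph{Lower bounds.} We may use deterministic bounded $f$ that take the value $0$. Indeed, $\varepsilon+(1-\varepsilon)f$ satisfies the same constraints by convexity, and one lets $\varepsilon\downarrow0$ with the time horizon fixed.

For $i=1$ take the constant $f\ge1$ with $k_\al(f)=u$. For $i=2$ take $f\equiv a$ or $f\equiv b$. Constant intensities give renewal processes, so this also covers the renewal subfamily.

For $i=3$ consider the law with mean $1$ on $\{a,b\}$, and for $i=4$ the law with mean $1$ on $\{0,d\}$. Under it $k_\al$ has mean $\rho_i$, and for $i=4$, $k_{\al_0}$ has mean $u$. Given $T>t_0$, divide $(t_0,T]$ into $n$ equal intervals. On each, let $f$ take the two values in the proportions given by this law, and put $f=1$ elsewhere. The time-average constraints hold with $0$ in place of $v(t)$ for $t\notin(t_0,T)$, and with $O(1/n)$ in its place on $(t_0,T)$. Hence $f$ is admissible for large $n$. Since $\av{k_\al(f)}_T=(1-t_0/T)\rho_i$, letting $T\to\infty$ completes the proof.
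\qed

\end{document}
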